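\documentclass[reqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathbb T}
\newcommand{\tor}{\mathfrak t}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Shrinkers with degenerate Ricci curvature]{Compact K\"ahler--Ricci
shrinkers with degenerate nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53E20; Secondary 53C55, 32Q20}
\keywords{Gradient Ricci soliton, K\"ahler geometry, nonnegative Ricci
curvature, K\"ahler--Einstein metric}

\begin{abstract}
We construct compact K\"ahler--Ricci shrinkers whose Ricci curvature is
nonnegative but not everywhere positive. This answers a question of Xu and
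Zhang in the negative. It also shows that, on a complete shrinker with
nonnegative Ricci curvature, the kernel of the Ricci tensor can be larger
than the Euclidean factor. More generally, every number below the soliton
constant is the minimum of the Ricci curvature of a compact K\"ahler--Ricci
shrinker. The proof follows a single Ricci eigenvalue by contracting closed
Ricci forms with the holomorphic soliton field. This reduces the problem to
a change of sign for the inner product of two Killing fields along a family
of K\"ahler--Einstein manifolds, which we obtain from a toric degeneration.
\end{abstract}
\maketitle

\section{Introduction and main results}

By a shrinker we mean a complete connected Riemannian manifold $(M,g)$
together with a smooth function $f$ such that
\begin{equation}\label{soliton}
\Ric+\nabla^2f=g.
\end{equation}
If $g$ is K\"ahler, we speak of a K\"ahler--Ricci shrinker, and $\nabla f$ is
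then real holomorphic. For compact $M$, we write $\min\Ric$ for the minimum
of $\Ric(X,X)$ over all unit tangent vectors $X$.

A Euclidean factor of a shrinker lies in the kernel of the Ricci tensor.
When $\Ric\ge0$, it is natural to ask whether the universal cover has a
Euclidean factor that accounts for the whole kernel; see Shi and Xu
\cite[Question~1.2]{SX}. This is true under nonnegative sectional curvature,
by work of Guan, Lu and Xu \cite{GLX} and of Munteanu and Wang \cite{MW}.
Li and Ni \cite{LN} and Zhang \cite{Zhang} proved it for K\"ahler--Ricci
shrinkers with nonnegative orthogonal bisectional curvature. It also holds
for K\"ahler--Ricci shrinkers with constant scalar curvature, by the rigidity
theorem of Hor\'acio \cite{H} and of Li, Ou, Wu and Zhou \cite{LOWZ}.

Recently, Xu and Zhang \cite[Theorem~1.2]{XZ} proved that a K\"ahler--Ricci
shrinker with $\Ric\ge0$ is the product of $\C^k$ and a compact shrinker.
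They asked whether the compact factor must have positive Ricci curvature.
Shi and Xu \cite{SX} gave another proof of the splitting, and pointed out
that a positive answer would settle the K\"ahler case of the question above.

We show that the answer is negative.

\begin{theorem}\label{main}
For every $\kappa<1$ there is a compact K\"ahler--Ricci shrinker with
$\min\Ric=\kappa$. In particular, there is a compact K\"ahler--Ricci shrinker
whose Ricci curvature is nonnegative but not everywhere positive.
\end{theorem}

Let $M$ be an example with $\kappa=0$, of complex dimension $m$. Its Ricci
form $\rho$ is cohomologous to its K\"ahler form, so $\int_M\rho^m>0$ and
$\Ric$ is positive definite somewhere. Thus $M\times\C^k$ is a simply
connected shrinker with $\Ric\ge0$ whose Ricci tensor has nonconstant rank.
Its kernel cannot be the tangent bundle of a Euclidean factor, so
\cite[Question~1.2]{SX}, as stated, also has a negative answer. The examples
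do not decide whether a noncompact Riemannian shrinker with $\Ric\ge0$ must
split off a line. Products with projective spaces give examples in all
sufficiently large complex dimensions, but we obtain no explicit bound on
the dimension.

We find the examples by applying the intermediate value theorem to a family
of solitons. The difficulty is to make $\min\Ric$ vary. At a zero of
$\nabla f$, the Ricci eigenvalues are determined by the weights of the
soliton field, so the variation has to come from other points, where the
metric is not explicit. The following criterion produces it. We identify
elements of the Lie algebra $\tor$ of a torus $\T$ with the vector fields
they generate. All tori act with finite kernel, and all K\"ahler--Einstein
metrics satisfy $\Ric=g$.

\begin{theorem}\label{crit}
Let $(N_t)_{0\le t\le1}$ be a smooth family of Fano manifolds, with a smooth
fiberwise holomorphic action of $\T\times K$, where $\T$ is a compact torus
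and $K$ is a compact Lie group. Assume that each $N_t$ has an invariant
K\"ahler--Einstein metric $g_t$, and that every invariant real holomorphic
vector field on $N_t$ lies in $\tor+J\tor$. Suppose that there are
$\xi,\eta\in\tor$ with
\begin{equation}\label{sign}
\max_{N_0}g_0(\xi,\eta)\le0<\max_{N_1}g_1(\xi,\eta).
\end{equation}
Then, for every $\kappa<1$, there is a compact K\"ahler--Ricci shrinker with
$\min\Ric=\kappa$. It is a holomorphic bundle with fiber $\CP^1\times N_t$,
for some $t$, over a product of Fermat hypersurfaces.
\end{theorem}

One step of our proof resembles the argument of Hor\'acio \cite{H}, who contracts the
closed Ricci form with the holomorphic field $\nabla f$ and applies Cartan's
formula. Under constant scalar curvature the contraction vanishes, and the
Ricci eigenvalues are forced to be $0$ or $1$. In general, the contraction
records the differential of their sum. By using it both on a manifold and on
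a totally geodesic hypersurface, we isolate a single eigenvalue. For a
suitable deformation, the first variation of this eigenvalue is governed by
$g_t(\xi,\eta)$.

The bundle construction goes back to Koiso and Sakane \cite{KS}, and we use
it in the generality of Apostolov, Jubert and Lahdili \cite{AJL}. The
perturbation argument is of the type introduced by LeBrun and Simanca
\cite{LS}. Apostolov, Lahdili and Legendre \cite{ALL} combined such an
argument with an approximation of exponential weights by powers of affine
functions to construct Calabi--Yau cones.

To verify \eqref{sign}, we use K\"ahler--Einstein sixfolds that degenerate to
a toric variety, on which a Killing field acquires a new zero. They are
modeled on the Mori--Mukai family 3.13 of Fano threefolds, whose
degenerations are described in \cite{Abban}.

\section{A deformation criterion}

We write $\omega=g(J\cdot,\cdot)$, $\rho=\Ric(J\cdot,\cdot)$ and
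$d^c\varphi=-d\varphi\circ J$, so that $\frac12dd^c=i\partial\bar\partial$.
If a volume form $\Omega$ has density $e^{-\Phi}$ in holomorphic coordinates,
its Ricci form is the closed form $\rho(\Omega)=\frac12dd^c\Phi$. In complex
dimension $n$, we have $\rho=\rho(\omega^n)$. We begin with the consequences
of Cartan's formula that we need.

\begin{lemma}\label{identities}
Let $\xi$ be a real holomorphic vector field and let $V=-J\xi$. If $\xi$
preserves a function $\varphi$ and a volume form $\Omega$, then
\begin{equation}\label{cartan}
\iota_\xi dd^c\varphi=-d(V\varphi),\qquad
\iota_\xi\rho(\Omega)=\tfrac12\,d(\dv_\Omega V).
\end{equation}
Suppose that $V=\nabla u$ for a K\"ahler metric, and that $V$ is tangent to a
totally geodesic complex hypersurface $S$ with Ricci form $\rho_S$. Then the
eigenvalue $\nu$ of $\nabla^2u$ on the normal bundle of $S$ satisfies
\begin{equation}\label{normal}
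d\nu=\iota_\xi(\rho|_S-\rho_S).
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathcal L_\xi d^c\varphi=0$ and $d^c\varphi(\xi)=V\varphi$, so
Cartan's formula gives the first identity. Near a point where $\xi\ne0$,
choose holomorphic coordinates in which $\xi$ is a translation. Then
$\xi\Phi=0$ and $V\Phi=-\dv_\Omega V$, and the second identity follows from
the first. It is trivial in the interior of the zero set of $\xi$, and hence
holds everywhere. If $V=\nabla u$, then $\xi$ is Killing and
$\iota_\xi\rho=\frac12d\Delta u$. Subtracting the same identity on $S$ and
using $\Delta u=\Delta_Su+2\nu$, we obtain \eqref{normal}.
\end{proof}

Let a torus $\T$ act on a compact K\"ahler manifold $(F^n,\omega)$ by
holomorphic isometries, with moment map $\mu:F\to\tor^*$. We also regard
$\xi\in\tor$ as a linear function on $\tor^*$ and put $\mu_\xi=\xi\circ\mu$.
Our convention is $\iota_\xi\omega=-d\mu_\xi$, that is,
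$\xi=J\nabla\mu_\xi$. For a positive function $v$ defined near $\mu(F)$, the
pair $(\omega,\mu)$ is called a $v$-soliton if the volume form
$\Omega=v(\mu)\omega^n$ satisfies
\begin{equation}\label{weighted}
\rho(\Omega)=\omega,\qquad
\dv_\Omega\nabla\mu_\xi=-2\mu_\xi\quad\text{for all }\xi\in\tor.
\end{equation}

Let $B=\prod_bB_b$ be a finite product of K\"ahler--Einstein Fano manifolds
$(B_b,g_b,\omega_b)$ of complex dimensions $n_b$. Let $\mathcal P\to B$ be a
principal $\T$-bundle with a connection $\theta$ such that
$d\theta=\sum_bq_b\otimes\omega_b$, where $q_b\in\tor$. The curvature has type
$(1,1)$, so the associated bundle $M=\mathcal P\times_\T F$ is holomorphic.
Assume that $\ell_b=1+\mu_{q_b}$ is positive on $F$ for every $b$. In the
splitting $TM=TF\oplus TB$ defined by $\theta$, set
\begin{equation}\label{metric}
g_M=g_F+\sum_b\ell_bg_b.
\end{equation}
The pullback of its fundamental form $\omega_M$ to $\mathcal P\times F$ is
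$\omega+\sum_b\omega_b+d\langle\mu,\theta\rangle$. Hence $g_M$ is K\"ahler,
and $\mu$ is also a moment map on $M$. The next lemma is essentially
contained in \cite{AJL}; we include the computation.

\begin{lemma}\label{bundle}
Let $P=\prod_b(1+q_b)^{n_b}$ and $\zeta\in\tor$. If $(\omega,\mu)$ is a
$Pe^{-\zeta}$-soliton, then $g_M$ satisfies \eqref{soliton} with
$f=\mu_\zeta$. Its Ricci tensor is
\begin{equation}\label{blocks}
\Ric_M=(g_F-\nabla_F^2f)
+\sum_b\Bigl(1-\frac{g_F(\zeta,q_b)}{2\ell_b}\Bigr)\ell_bg_b.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to work where the action is locally free. There $F$ has
holomorphic coordinates $(z,s+i\vartheta)$, with $s,\vartheta\in\tor$, in
which $\T$ translates $\vartheta$. Let $e^{-\Phi(z,s)}$ be the density of
$\Omega$. Equations \eqref{weighted} say that $\omega=\frac12dd^c\Phi$ and
$\mu=\frac12\partial_s\Phi$.

Choose local potentials with $\omega_b=\frac12dd^c\psi_b$, and a
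trivialization of $\mathcal P$ in which the connection form is
$\frac12\sum_bq_b\,d^c\psi_b$. Then $z$ and $s'+i\vartheta$, where
$s'=s-\frac12\sum_b\psi_bq_b$, are holomorphic on $M$. Differentiation gives
\begin{equation}\label{potential}
\omega_M=\tfrac12dd^c\Phi_M,\qquad
\Phi_M=\sum_b\psi_b+\Phi\Bigl(z,s'+\tfrac12\sum_b\psi_bq_b\Bigr).
\end{equation}
Since $B_b$ is K\"ahler--Einstein, we may take $e^{-\psi_b}$ to be the density
of $\omega_b^{n_b}$. By \eqref{metric}, the form $e^{-f}dV_M$ is a constant
multiple of $\Omega\wedge\bigwedge_b\omega_b^{n_b}$, whose density is
$e^{-\Phi_M}$. Therefore $\rho_M+\frac12dd^cf=\omega_M$. This is
\eqref{soliton}, because $\nabla f=-J\zeta$ is real holomorphic.

The flow of $\nabla f$ commutes with $\T$, so it preserves the splitting of
$TM$. Computing $\nabla^2f=\frac12\mathcal L_{\nabla f}g_M$ from
\eqref{metric} gives \eqref{blocks}.
\end{proof}

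For integers $n_b\ge p_b\ge1$, the Fermat hypersurface of dimension $n_b$ and
degree $n_b+2-p_b$ has anticanonical bundle $\cO(p_b)$ and admits a
K\"ahler--Einstein metric \cite{AGP,Tian}. With these manifolds as the factors
$B_b$, we may take $q_b=\chi_b/p_b$ for arbitrary elements $\chi_b$ of the
lattice $\{\chi\in\tor:\exp(2\pi\chi)=1\}$. We call the resulting polynomials
$P$ admissible.

\begin{lemma}\label{approximation}
For any $\zeta,\eta\in\tor$, there is a sequence of admissible polynomials
$P_j$ along which $\max_b|q_b|\to0$ and $\log P_j\to\zeta-\eta^2$ smoothly on
compact subsets of $\tor^*$.
\end{lemma}

\begin{proof}
For a lattice element $\chi$, as $p\to\infty$ we have
\[
\begin{aligned}
\lceil rp\rceil\log(1+\chi/p)&\longrightarrow r\chi&&(r\ge1),\\
\lceil rp^2\rceil\bigl(\log(1+\chi/p)+\log(1-\chi/p)\bigr)
&\longrightarrow-r\chi^2&&(r>0),
\end{aligned}
\]
smoothly on compact sets. The left-hand sides are logarithms of admissible
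polynomials for large $p$. Using a basis of the lattice and its negatives, we
can write $\zeta$ as a finite sum of terms $r\chi$ with $r\ge1$. Moreover,
$\eta$ is a limit of vectors $\sqrt r\,\chi$ with $r>0$. Products of
admissible polynomials are admissible, so a diagonal sequence has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Let $F_t=\CP^1\times N_t$, where $\CP^1$ is the unit sphere, and let $n$ be
its complex dimension. We enlarge $\T$ by the rotations of $\CP^1$ about an
axis. Denote their generator by $e$. Its moment map is the height function
$h$, which satisfies $\nabla^2h=-hg$ on $\CP^1$. The product metric on $F_t$
is K\"ahler--Einstein, and the invariant real holomorphic vector fields still
lie in $\tor+J\tor$.

We first construct $v$-solitons for weights close to $1$. Fix $t_*\in[0,1]$
and trivialize the family equivariantly near $t_*$. Let $\omega_*$ be the
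product K\"ahler form on $F_{t_*}$. For an invariant function $\varphi$, use
the complex structure $J_t$ to define
\[
\Omega_\varphi=e^{-\varphi}\omega_*^n,\qquad
\omega_\varphi=\rho(\Omega_\varphi),\qquad
\mu^\varphi_\zeta=\tfrac12\dv_{\Omega_\varphi}(J_t\zeta)
\quad(\zeta\in\tor).
\]
For $(t,\varphi)$ near $(t_*,0)$, the form $\omega_\varphi$ is K\"ahler, and
$\mu^\varphi$ is a moment map by \eqref{cartan}. Let $D\subset\tor^*$ be a
closed ball containing the moment image of $F_{t_*}$ in its interior. For
$w\in C^5(D)$ and $a\in\tor$, consider the equation
\begin{equation}\label{MA}
\log\frac{\omega_\varphi^n}{\Omega_\varphi}+w(\mu^\varphi)+\mu^\varphi_a=0.
\end{equation}
Its solutions are $e^{w+a}$-solitons. At $(t,w,\varphi,a)=(t_*,0,0,0)$, the
derivative of the left-hand side in $(\varphi,a)$ is
\begin{equation}\label{linear}
(\dot\varphi,\dot a)\longmapsto(\tfrac12\Delta+1)\dot\varphi+\mu_{\dot a}.
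\end{equation}
By Matsushima's theorem, the kernel of $\frac12\Delta+1$ consists of the
Killing potentials with mean zero. The invariant ones are precisely the
functions $\mu_\zeta$, $\zeta\in\tor$. Thus \eqref{linear} is an isomorphism
onto the invariant $C^{2,\alpha}$ functions if $\dot\varphi$ ranges over the
invariant $C^{4,\alpha}$ functions orthogonal to all $\mu_\zeta$. The
implicit function theorem gives solutions $(\varphi,a)$ of \eqref{MA} that
are of class $C^1$ in $(t,w)$ near $(t_*,0)$. They are smooth when $w$ is
smooth. We cover $[0,1]$ by finitely many such neighborhoods, including those
centered at $0$ and $1$. All these local families are then defined whenever
$w$ is sufficiently small in $C^5$ on one fixed ball.

We next choose a weight that distinguishes the two endpoints. Multiplying
$\xi$ by a small positive number, we may assume that $\nabla^2\mu_\xi<g_t$ on
$N_t$ for $t=0,1$. Put $c=1-\kappa>0$, fix $\gamma$ with
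$0<\gamma<\max_{N_1}g_1(\xi,\eta)$, and set
\[
w_\delta=-\delta(e-\eta)^2,\qquad \zeta_\delta=c(1-\gamma\delta)(e+\xi).
\]
For $t=t_*\in\{0,1\}$, let $(\varphi_\delta,a_\delta)$ be the solution of
\eqref{MA} with $w=w_\delta$. Let $f_\delta$ be the component of its moment
map along $\zeta_\delta-a_\delta$. Denote by $\Lambda_t(\delta)$ the maximum
over $F_t$ of the largest eigenvalue of $\nabla^2f_\delta$, computed in the
metric $\omega_{\varphi_\delta}$. We claim that, as $\delta\downarrow0$,
\begin{equation}\label{variation}
\Lambda_t(\delta)
=c+c\delta\Bigl(\max_{N_t}g_t(\xi,\eta)-\gamma\Bigr)+o(\delta).
\end{equation}

Differentiating \eqref{MA} at $\delta=0$ gives
\[
(\tfrac12\Delta+1)\dot\varphi+\mu_{\dot a}=h^2-2h\mu_\eta+\mu_\eta^2.
\]
On the product, $\Delta h^2=2-6h^2$ and $\Delta(h\mu_\eta)=-4h\mu_\eta$. The
term $\mu_\eta^2$ can be solved for on $N_t$ alone. Hence $\dot a$ has no
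component along $e$, and
\begin{equation}\label{phidot}
\dot\varphi=\tfrac12(1-h^2)+2h\mu_\eta+\varphi_N
\end{equation}
for a function $\varphi_N$ on $N_t$.

The hypersurface $S=\{h=-1\}$ is a component of the zero set of $e$. For
every $\delta$, it is therefore totally geodesic with normal bundle $T\CP^1$,
and $V_\delta=\nabla f_\delta=-J(\zeta_\delta-a_\delta)$ is tangent to it. A
unit vector at the south pole of $\CP^1$ defines a holomorphic frame of the
normal bundle. By \eqref{phidot}, its squared length is
\[
\beta_\delta=1+\tfrac12\Delta_{\CP^1}\varphi_\delta\big|_S
=1+\delta(1+2\mu_\eta)+o(\delta)\quad\text{in }C^1(S).
\]
We have $\rho|_S-\rho_S=-\frac12dd^c\log\beta_\delta$. If $\nu_\delta$ is the
normal eigenvalue of $\nabla^2f_\delta$, Lemma~\ref{identities} shows that
$\nu_\delta-\frac12V_\delta\log\beta_\delta$ is constant on $S$. We evaluate
it at a critical point of $f_\delta|_S$. There $V_\delta$ vanishes, so
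$\nabla V_\delta$ does not depend on the metric, and its normal eigenvalue is
the coefficient of $e$ in $\zeta_\delta-a_\delta$. This coefficient is
$c(1-\gamma\delta)+o(\delta)$. Since $V_0|_S=c\nabla\mu_\xi$, we obtain
\begin{equation}\label{nu}
\nu_\delta=c+c\delta\bigl(g_t(\xi,\eta)-\gamma\bigr)+o(\delta).
\end{equation}

Now consider the Rayleigh quotient of $\nabla^2f_\delta$ on the unit tangent
bundle of the product metric. It has a uniform expansion
$Q_0+\delta\dot Q+o(\delta)$ with $Q_0$ and $\dot Q$ continuous. By
compactness, the right derivative of its maximum at $\delta=0$ is the maximum
of $\dot Q$ over the set where $Q_0$ is maximal. Since $f_0=c(h+\mu_\xi)$ and
$\nabla^2\mu_\xi<g_t$, the maximum of $Q_0$ is $c$, and it is attained
exactly at the unit normal vectors of $S$. At these vectors the Rayleigh
quotient equals $\nu_\delta$. Thus \eqref{nu} proves \eqref{variation}.

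By \eqref{sign} and \eqref{variation}, we can fix $\delta>0$ so small that
$w_\delta$ lies in the open set of weights for which all the local families
are defined, and
\begin{equation}\label{ends}
\Lambda_0(\delta)<c<\Lambda_1(\delta).
\end{equation}
Lemma~\ref{approximation} gives admissible polynomials $P_j$ with
$\max_b|q_b|\to0$ and $\log P_j-\zeta_\delta\to w_\delta$. For large $j$ and
every $t\in[0,1]$, solve \eqref{MA} with $w=\log P_j-\zeta_\delta$. The
solution is a $P_je^{-(\zeta_\delta-a)}$-soliton. Lemma~\ref{bundle} turns it
into a K\"ahler--Ricci shrinker on the corresponding bundle $M_{j,t}$ with
fiber $F_t$. For $t=0,1$, as $j\to\infty$, the horizontal eigenvalues in
\eqref{blocks} tend uniformly to $1$, and the minimum of the vertical
eigenvalues tends to $1-\Lambda_t(\delta)$. By \eqref{ends}, we can fix $j$
such that
\[
\min\Ric_{M_{j,0}}>\kappa>\min\Ric_{M_{j,1}}.
\]

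A K\"ahler--Ricci shrinker on a compact complex manifold is unique up to
automorphisms, by Tian and Zhu \cite{TZ}. Hence $\min\Ric_{M_{j,t}}$ does not
depend on which local family of solutions is used. It is continuous in $t$
along each of them, by \eqref{blocks}, and so it takes the value $\kappa$.
\end{proof}

\section{A degenerating family}

It remains to find a family satisfying the hypotheses of Theorem~\ref{crit}.
For $|t|<1$, consider the bilinear form
\[
B_t(x,y)=x_1y_3+x_2y_4+t(x_3y_1+x_4y_2)
\]
on $\C^4$, and the variety
\[
Y_t=\{B_t(x,y)=B_t(y,z)=B_t(z,x)=0\}\subset\CP^3\times\CP^3\times\CP^3.
\]
Let $T$ be the two-dimensional torus of unitary matrices
$\mathrm{diag}(\lambda_1,\lambda_2,\lambda_1^{-1},\lambda_2^{-1})$, acting
simultaneously on $x$, $y$ and $z$. With $x^*=(x_3,x_4,x_1,x_2)$, we have
$B_t(x^*,y^*)=B_t(y,x)$. Therefore $Y_t$ is preserved by $T$ and by
\[
\sigma(x,y,z)=(y,z,x),\qquad \epsilon(x,y,z)=(x^*,z^*,y^*).
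\]
These two maps generate a copy of the symmetric group $S_3$. The map $\sigma$
commutes with $T$, and conjugation by $\epsilon$ inverts $T$. We write
$\Gamma$ for the complexification of $T\rtimes S_3$.

\begin{lemma}\label{variety}
The varieties $Y_t$ form a flat family of normal Gorenstein sixfolds with
anticanonical bundle $\cO(2,2,2)$. They are smooth for $t\ne0$, and $Y_0$ is
toric and K-polystable. Every holomorphic vector field on $Y_t$ invariant
under $T$ and $\sigma$ comes from the complexification of $T$.
\end{lemma}

\begin{proof}
Let $\widehat Y_t\subset\C^{12}$ be defined by the same equations. For
$t\ne0$, the matrix $C=B_t^{-1}B_t^{\top}$ equals
$\mathrm{diag}(t^{-1},t^{-1},t,t)$. A linear relation among the differentials
of the three equations reads
\[
\alpha_1y=-\alpha_3Cz,\qquad \alpha_2z=-\alpha_1Cx,\qquad
\alpha_3x=-\alpha_2Cy.
\]
If $x,y,z\ne0$ and the relation is nontrivial, then all $\alpha_i$ are
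nonzero and $C^3x=-x$, which is impossible. The subsets of $\widehat Y_t$
where one of $x,y,z$ vanishes have dimension $7$. Thus $Y_t$ is smooth, and
the cone $\widehat Y_t$ is a normal complete intersection of dimension $9$.

For $t=0$, the three equations are binomials in disjoint sets of variables.
Hence $\widehat Y_0$ is a product of three quadric cones of dimension $3$,
and is a normal toric complete intersection. It follows that $Y_0$ is a
normal toric variety, with torus acting diagonally. All $Y_t$ are complete
intersections of the same dimension, so the family is flat, and adjunction
gives the anticanonical bundle.

The subsets of dimension $7$ above have codimension $2$, also when $t=0$. By
normality, the sections of $\cO(i,j,l)$ on $Y_t$ are therefore the elements
of multidegree $(i,j,l)$ in the coordinate ring of $\widehat Y_t$. The
identity component of the automorphism group fixes the classes of these line
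bundles. Thus a holomorphic vector field is given by three traceless
$4\times4$ matrices. Invariance under $T$ makes them diagonal, and invariance
under $\sigma$ makes them equal, say to $\mathrm{diag}(d_1,d_2,d_3,d_4)$. The
field must preserve $B_t$ up to scale, so $d_1+d_3=d_2+d_4$. Both sums then
vanish, which proves the last assertion.

Finally, $S_3$ normalizes the six-dimensional torus of $Y_0$. In its Lie
algebra, the vectors fixed by $\sigma$ come from $T$, and $\epsilon$ acts on
them by $-1$. Hence $S_3$ fixes no nonzero vector in this Lie algebra or in
its dual, and the anticanonical polytope has barycenter zero. Therefore $Y_0$
has a weak K\"ahler--Einstein metric \cite{BB} and is K-polystable
\cite{Berman}.
\end{proof}

To control the metrics as $t\to0$, we use three known results. In the first
two, $k$ is a fixed sufficiently divisible integer and
$d=\dim H^0(Y_0,-kK_{Y_0})$.

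\begin{itemize}
\item[(a)] The K-semistable $\mathbb Q$-Fano varieties with the Hilbert
polynomial of $Y_0$, embedded by $|-kK|$, are parametrized by a locally
closed subset $Z$ of the Hilbert scheme of $\CP^{d-1}$. K-semistability is
open in $\mathbb Q$-Gorenstein families. The action of $G=\mathrm{PGL}(d,\C)$
on $Z$ has a projective good quotient, and the closed orbits correspond to
the K-polystable varieties \cite{LWX,Xu}. A smooth K-polystable Fano variety
admits a K\"ahler--Einstein metric \cite{CDS}, which can be chosen invariant
under any given compact group of automorphisms \cite{BM}.

\item[(b)] Consider a sequence of K\"ahler--Einstein Fano manifolds with this
Hilbert polynomial, and an $L^2$-orthonormal basis $(s_i)$ of $H^0(-kK)$ on
each. The functions $\sum_i|s_i|^2$ lie between two fixed positive constants.
A subsequence of the embedded manifolds converges in the Hilbert scheme to a
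K\"ahler--Einstein $\mathbb Q$-Fano variety embedded by $|-kK|$ \cite{DS}.
By \cite{Berman}, this limit belongs to $Z$.

\item[(c)] Let a reductive group $G$ act on an affine variety $U$, and let
$H$ be the centralizer of a reductive subgroup $\Gamma$. The $G$-orbit of a
point of $U^\Gamma$ is closed if and only if its $H$-orbit is closed
\cite{Luna}. Call a point of $U^\Gamma$ stable if its $H$-orbit is closed and
its stabilizer in $H$ is finite. The stable points form an open union of
fibers of $U^\Gamma\to U^\Gamma/\!/H$, on which $H$ acts properly \cite{MFK}.
\end{itemize}

\begin{lemma}\label{uniform}
For all sufficiently small $t>0$, the manifold $Y_t$ has a
K\"ahler--Einstein form $\omega_t$ invariant under $T\rtimes S_3$. Along a
sequence $t_j\downarrow0$, the Hermitian metrics $|\cdot|_{t_j}$ on
$\cO(2,2,2)$ with curvature $\omega_{t_j}$, suitably scaled, are uniformly
equivalent to the restrictions of the Fubini--Study metric.
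\end{lemma}

\begin{proof}
Among the polynomials of multidegree $(2k,2k,2k)$, choose a
$\Gamma$-invariant complement $E$ to those vanishing on $Y_0$. For small $t$,
restriction identifies $E$ with $H^0(Y_t,-kK_{Y_t})$. Fix a basis $(s_i)$ of
$E$ that is orthonormal for a $T\rtimes S_3$-invariant inner product. By
Lemma~\ref{variety} and (a), this basis defines points $[Y_t]\in Z^\Gamma$
that converge to $[Y_0]$.

Let $U\subset Z$ be the preimage of an affine neighborhood of the image of
$[Y_0]$ in the quotient. Then $U$ is affine. Let $H$ be the centralizer of
the image of $\Gamma$ in $G$. The $G$-orbit of $[Y_0]$ is closed, and its
stabilizer in $H$ is finite because $Y_0$ has no nonzero $\Gamma$-invariant
holomorphic vector field. By (c), the point $[Y_0]$ is stable, and so is
$[Y_t]$ for small $t$. Applying (c) again, we see that the $G$-orbit of
$[Y_t]$ is closed. Statement (a) now gives $\omega_t$.

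The $L^2$ inner product on $E$ defined by $\omega_t$ is invariant under
$T\rtimes S_3$. It therefore has an orthonormal basis $(A_ts_i)$, where $A_t$
is positive definite and commutes with $\Gamma$. The embedding by this basis
has Hilbert point $h_t[Y_t]$, where $h_t\in H$ is induced by $A_t$. By (b),
$h_{t_j}[Y_{t_j}]$ converges to a point $[W]\in Z^\Gamma$ for some
$t_j\downarrow0$. The points $[W]$ and $[Y_0]$ have the same image in the
quotient of $Z$, so $[W]\in U$. By continuity, they also have the same image
in $U^\Gamma/\!/H$. Hence $[W]$ is stable, and properness shows that the
sequence $h_{t_j}$ is relatively compact in $H$.

The bounds in (b) now imply that, after scaling $|\cdot|_{t_j}$, the
functions $\sum_i|s_i|_{t_j}^2$ lie between two fixed positive constants. The
same is true for the Fubini--Study metric, since the $s_i$ have no common
zero near $Y_0$. This proves the uniform equivalence.
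\end{proof}

Let $V$ be the vector field whose flow $\phi_\tau$ acts on each factor by
$\mathrm{diag}(e^{m_1\tau},\ldots,e^{m_4\tau})$, where
\[
(m_1,m_2,m_3,m_4)=(2,1,-2,-1).
\]
Then $JV$ belongs to the Lie algebra of $T$. Let $s_0=x_3y_1z_2$, a section
of $\cO(1,1,1)$. On $Y_t\cap\{s_0\ne0\}$, put
\begin{equation}\label{ut}
\psi_t=-\log|s_0^2|_t^2,\qquad u_t=\tfrac12V\psi_t.
\end{equation}
We have $\omega_t=\frac12dd^c\psi_t$, so \eqref{cartan} gives $\nabla u_t=V$.
Since $Y_t$ is Fano, $V$ has a global potential, and $u_t$ extends smoothly
to $Y_t$.

\begin{lemma}\label{newzero}
The number $\min_{Y_t}(u_t^2+|\nabla u_t|^2)$ is positive for every small
$t>0$, and it tends to zero along the sequence $t_j$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_4$ be the coordinate points of $\CP^3$. For $t\ne0$, the
zeros of $V$ on $Y_t$ are the points $(e_i,e_j,e_l)$ for which no two of
$m_i,m_j,m_l$ are opposite. Comparing $s_0$ with the section $x_iy_jz_l$,
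which does not vanish at such a point, we find that the value of $u_t$ there
is $2(m_i+m_j+m_l-1)$. The possible sums $m_i+m_j+m_l$ are
$0,\pm3,\pm4,\pm5,\pm6$. Hence $u_t$ and $\nabla u_t$ have no common zero.

On the other hand, $p=(e_3,e_1,e_2)$ belongs to $Y_0$, is fixed by
$\phi_\tau$, and satisfies $s_0(p)\ne0$. By flatness, there are points
$p_j\in Y_{t_j}$ converging to $p$. Set
$\Psi_j(\tau)=\psi_{t_j}(\phi_\tau(p_j))$. Along this orbit,
\[
\Psi_j'=2u_{t_j},\qquad \Psi_j''=2|\nabla u_{t_j}|^2\ge0.
\]
For each $L>0$, the points $\phi_\tau(p_j)$ converge to $p$ uniformly for
$|\tau|\le L$. By Lemma~\ref{uniform}, there is a constant $C$, independent
of $L$, such that the oscillation of $\Psi_j$ on $[-L,L]$ is at most $C$ for
all large $j$. Convexity gives $|\Psi_j'|\le2C/L$ on $[-L/2,L/2]$, and hence
$\Psi_j''\le4C/L^2$ at some point of this interval. Since $L$ is arbitrary,
the second assertion follows.
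\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Q\subset\CP^7$ be the smooth quadric with its $SO(8)$-invariant
K\"ahler--Einstein metric. Its anticanonical bundle is $\cO(6)$. Define
\[
N_t=\mathbb P\bigl(\cO\oplus(\cO(1,1,1)\boxtimes\cO(-3))\bigr)
\longrightarrow Y_t\times Q,
\]
and let $\xi_0$ generate the rotation of the fibers. This is the bundle of
Lemma~\ref{bundle} with fiber $\CP^1$, base factors $Y_t$ and $Q$, and
$q_1=-q_2=\xi_0/2$. For $-1\le r\le1$, put
\[
P(r)=(1-r^2/4)^6,\qquad \Theta(r)=\frac2{P(r)}\int_r^1sP(s)\,ds.
\]
Since $P$ is even and decreasing in $|r|$, we have $0<\Theta\le1$ on
$(-1,1)$. Moreover, $\Theta(\pm1)=0$ and $\Theta'(\pm1)=\mp2$. Thus
$\Theta^{-1}dr^2+\Theta\,d\vartheta^2$ is a smooth metric on $\CP^1$ with
moment map $r$. The identity $(P\Theta)'=-2rP$ is the second equation in
\eqref{weighted}. In complex dimension one it implies the first, by
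\eqref{cartan}. Lemma~\ref{bundle}, with $\zeta=0$, therefore gives a
K\"ahler--Einstein metric $g_t$ on $N_t$, as in \cite{KS}.

Let $\T$ be the product of $T$ with the fiber rotations, and let
$K=\langle\sigma\rangle\times SO(8)$. The group $\T\times K$ acts on the
family $N_t$ and preserves each $g_t$. A holomorphic vector field on $N_t$
descends to $Y_t\times Q$, because the fibers are compact and connected. If
the field is invariant, its component on $Q$ vanishes, and its component on
$Y_t$ comes from the complexification of $T$ by Lemma~\ref{variety}. After
subtracting an element of $\tor+J\tor$, we obtain a vertical field commuting
with $\xi_0$. This is a holomorphic function on the base times $\xi_0$, and
the function is constant. Hence every invariant field lies in $\tor+J\tor$.

Let $\xi_1\in\tor$ be the lift of $JV$ that preserves the section $s_0$. This
element does not depend on $t$. In \eqref{potential}, take $\psi_t$ from
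\eqref{ut} as the local potential on $Y_t$. The corresponding holomorphic
trivialization of $\cO(1,1,1)$ is given by $s_0$. By \eqref{cartan}, a moment
map for $\xi_1$ is then $\frac12V\Phi_M=(1+r/2)u_t$. Consequently,
\eqref{metric} gives
\[
|\xi_0|^2=\Theta,\qquad
|\xi_1|^2=\tfrac14\Theta u_t^2+(1+r/2)|\nabla u_t|^2,
\]
where the last norm is taken on $Y_t$. For $A>0$, put $\xi=\xi_0+A\xi_1$ and
$\eta=\xi_0-A\xi_1$. Since $\Theta/4\le1+r/2$, we have
\begin{equation}\label{inner}
\begin{aligned}
g_t(\xi,\eta)
&=\Theta\Bigl(1-\frac{A^2}4u_t^2\Bigr)-A^2(1+r/2)|\nabla u_t|^2\\
&\le\Theta\Bigl(1-\frac{A^2}4\bigl(u_t^2+|\nabla u_t|^2\bigr)\Bigr).
\end{aligned}
\end{equation}

Fix a small $t'>0$. By the first assertion of Lemma~\ref{newzero}, we can
choose $A$ so that $g_{t'}(\xi,\eta)\le0$ on $N_{t'}$. By the second
assertion, there is $t''\in(0,t')$ for which the first line of \eqref{inner}
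is positive at some point of $N_{t''}$ with $r=0$. The family $N_t$, with $t$
running from $t'$ to $t''$, therefore satisfies \eqref{sign}.
Theorem~\ref{crit} completes the proof.
\end{proof}

\end{document}
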